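# High order freeness of hyperplane arrangements in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakashima proved that an arrangement of $n$ planes in a 3-dimensional space is $m$-free for all $m\ge n-2$. We characterize the essential arrangements of $n$ hyperplanes in dimension $\ell$ that are $m$-free, for every $\ell$ and every $m\ge n-\ell$, and compute their exponents. In dimension 3 the bound improves to $n-3$ exactly for formal arrangements. It follows that $m$-freeness is not determined by the intersection lattice. We also show that every Weyl arrangement is $m$-free for every $m$. The main tool is a reciprocity that exchanges order and degree.

## 1. Introduction

Let $K$ be a field of characteristic zero, $V=K^\ell$, $S=K[x_1,\dots,x_\ell]$ and $\mathfrak m=(x_1,\dots,x_\ell)$. Let $\mathcal A$ be a central arrangement of $n$ hyperplanes $H=\ker\alpha_H$. For $\mathcal B\subseteq\mathcal A$ put $Q_{\mathcal B}=\prod_{H\in\mathcal B}\alpha_H$, and let $Q=Q_{\mathcal A}$. Following Holm, $\mathcal A$ is **$m$-free** if
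$$D^{(m)}(\mathcal A)=\Big\{\theta\in\bigoplus_{|a|=m}S\partial^a:\ \theta(QS)\subseteq QS\Big\}$$
is a free $S$-module. The polynomial degrees $d_i$ of a homogeneous basis are the **$m$-exponents**, and we write $e_m(\mathcal A)=\sum_i t^{d_i}$. The case $m=1$ is ordinary freeness. We call $\mathcal A$ **∞-free** if it is $m$-free for all $m$.

Let $L$ be the lattice of flats, ordered by reverse inclusion, with Möbius function $\mu$. For $X\in L$ put $r(X)=\operatorname{codim}X$, $\mathcal A_X=\{H:H\supseteq X\}$ and $n_X=|\mathcal A_X|$. We regard $\mathcal A_X$ as an arrangement in $V$, and write $\bar{\mathcal A}_X$ for the induced arrangement in $V/X$. The arrangement is essential if $O=\{0\}$ is a flat. An essential arrangement is **locally ∞-free** if $\bar{\mathcal A}_X$ is ∞-free for every flat $X\ne O$.

The arrangement is **formal** if all linear relations among the $\alpha_H$ are spanned by relations among three of them. Brandt and Terao [BT] refined this to $k$-formality, which we recall in §3.

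### Known results

The best previous results that I know are the following.

* Arrangements in dimension 2 are ∞-free (Holm [Ho]). Holm asked whether every arrangement is $m$-free for large $m$.
* A generic arrangement with $n>\ell\ge3$ is $m$-free, for $m\geq 1$, if and only if $m\ge n-\ell+1$ (Holm; Nakashima, Okuyama and Saito [NOS]).
* For $\ell\ge4$, some arrangements are not $m$-free for any $m\ge1$. Also, free does not imply 2-free (Abe and Nakashima [AN]).
* For $\ell=3$, every arrangement is $m$-free for $m\ge n-2$, with exponents determined by $L$ (Nakashima [N2]).
* The Weyl arrangements of types $A$, $B$, $D$ are 2-free [N1], and those of types $A_3$ and $B_3$ are ∞-free [N2].

### New results

**Theorem A.** Let $\mathcal A$ be an essential arrangement of $n$ hyperplanes in dimension $\ell$.

1. If $\mathcal A$ is locally ∞-free, then it is $m$-free for all $m\ge n-\ell+1$. In this case it is $(n-\ell)$-free if and only if it is $k$-formal for all $k$.
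2. If $\mathcal A$ is not locally ∞-free, then it is not $m$-free for any $m\ge n-\ell$.
3. Local ∞-freeness is a finite condition. It holds if and only if $\bar{\mathcal A}_X$ is $j$-free for all $X\neq O$ and $1\le j\le n_X-r(X)$.
4. If $m\ge n-\ell$ and $\mathcal A$ is $m$-free, then
$$e_m(\mathcal A)=\delta_{m,n-\ell}\,t^{n-\ell}(1-t)^\ell-\sum_{X\ne O}\mu(X,O)\,t^{n-n_X}e_m(\mathcal A_X).$$

This characterizes the arrangements for which Holm's question has a positive answer. The next theorem concerns lower orders. Its case $m=1$ is due to Yuzvinsky [Yu].

**Theorem B.** If an essential arrangement is $m$-free for some $m$ with $1\le m\le n-\ell$, then it is formal.

A generic arrangement with $n>\ell\ge 3$ is not formal, and its proper localizations are Boolean. So Theorems A and B contain the freeness theorem of [NOS]. In dimension 3 we obtain the following strengthening of the main theorem of [N2].

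**Theorem C.** Let $\mathcal A$ be an essential arrangement of $n\ge4$ planes in $K^3$.

1. If $\mathcal A$ is formal, it is $m$-free for all $m\ge n-3$.
2. If $\mathcal A$ is not formal and $m\ge1$, it is $m$-free if and only if $m\ge n-2$.
3. If $\mathcal A$ is $m$-free for some $m$ with $1\le m\le (n-1)/2$, it is free.

Moreover, there are two arrangements of nine planes with isomorphic intersection lattices, exactly one of which is 6-free.

**Theorem D.** Every Weyl arrangement is ∞-free. The $m$-exponents of the braid arrangement $\prod_{i<j}(x_i-x_j)$ in $K^\ell$ are the numbers
$$\#\{i<j:\ a_i-a_j\notin\{0,1\}\},\qquad a\in\mathbb N^\ell,\ |a|=m.$$

Section 2 links $m$-freeness to an ideal studied in type $A$ by Haiman [Ha]. Given that link, the freeness in Theorem D can be deduced from theorems of Haiman and of Kivinen [Ki]. We give an elementary proof in §6.

We use three facts, all proved in [AN]. The first is due to Holm.

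* **(F1)** Restricting operators to $S_m$ identifies $D^{(m)}(\mathcal A)$ with the module of linear maps $\theta:S_m\to S$ such that $\theta(\alpha_HS_{m-1})\subseteq\alpha_HS$ for all $H$.
* **(F2)** If $\mathcal A$ is $m$-free, so is every $\mathcal A_X$.
* **(F3)** A product of two arrangements in nonzero spaces is $m$-free if and only if both factors are $j$-free for all $j\le m$. In particular, for $X\ne O$, $\mathcal A_X$ is $m$-free if and only if $\bar{\mathcal A}_X$ is $j$-free for all $j\le m$.

## 2. Duality and reciprocity

A **system** $\mathbf W$ is a finite-dimensional vector space $W$, placed in degree 0, with a subspace $W_H$ for each $H\in\mathcal A$. Its dual is $\mathbf W^*=(W^*,(W_H^\perp)_H)$. Put
$$M(\mathbf W)=M(\mathcal A,\mathbf W)=\bigcap_{H\in\mathcal A}\big(\alpha_HS\otimes W+S\otimes W_H\big)\subseteq S\otimes W .$$
Thus $M(\mathbf W^*)$ consists of the linear maps $\theta:W\to S$ with $\theta(W_H)\subseteq\alpha_HS$ for all $H$.

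**Lemma 1.** The map $\theta\mapsto\theta/Q$ is an isomorphism $M(\mathbf W^*)(n)\cong\operatorname{Hom}_S(M(\mathbf W),S)$. Hence $M(\mathbf W)$ is reflexive. It is free with basis degrees $d_i$ if and only if $M(\mathbf W^*)$ is free with basis degrees $n-d_i$.

*Proof.* If $\theta\in M(\mathbf W^*)$ and $g\in M(\mathbf W)$, every $\alpha_H$ divides $\theta(g)$. So the map is defined. It is injective because $QS\otimes W\subseteq M(\mathbf W)$.

Given $\varphi:M(\mathbf W)\to S$, put $\theta(w)=\varphi(Qw)$, so that $\varphi=\theta/Q$. For $w\in W_H$ we have $(Q/\alpha_H)w\in M(\mathbf W)$, and so $\theta(w)\in\alpha_HS$. This proves surjectivity. The rest follows by applying the isomorphism to both $\mathbf W$ and $\mathbf W^*$. ∎

Let $\mathbf S_m=(S_m,(\alpha_HS_{m-1})_H)$. By (F1), $D^{(m)}(\mathcal A)=M(\mathbf S_m^*)$. Introduce a second set of variables $y_1,\dots,y_\ell$ and the bigraded ideal
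$$J=J(\mathcal A)=\bigcap_{H\in\mathcal A}I_H\subseteq R=K[x,y],\qquad I_H=(\alpha_H(x),\alpha_H(y)).$$
Its part $J_m$ of $y$-degree $m$ is the $S$-module $M(\mathbf S_m)$. By Lemma 1,
$$\mathcal A\text{ is $m$-free}\iff J_m\text{ is free}\iff H^p_{\mathfrak m}(J_m)=0\text{ for all }p<\ell. \tag{1}$$
For $d,m\in\mathbb Z$ put $h^p(d,m)=\dim_K H^p_{\mathfrak m}(J_m)_d$, where $J_m=0$ for $m<0$.

**Proposition 2 (reciprocity).** Let $\mathcal A$ be essential and locally ∞-free, and let $p<\ell$. Then
$$h^p(d,m)=h^p(m,d).$$
If $d\ge m$ and $h^p(d,m)\neq0$, then $h^p(d-i,m+i)\ne0$ for $0\le i\le d-m$.

*Proof.* Let $\mathfrak P$ be a prime of $R$ that does not contain all the $y_i$. Let $X$ be the intersection of the hyperplanes $H$ with $I_H\subseteq\mathfrak P$. For every linear form $\alpha$ vanishing on $X$, both $\alpha(x)$ and $\alpha(y)$ lie in $\mathfrak P$. Hence $X\ne O$ and $J_{\mathfrak P}=J(\mathcal A_X)_{\mathfrak P}$. By (F3) and (1), $J(\mathcal A_X)$ is free over $S$, so $J_{\mathfrak P}$ is flat over $S$.

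It follows that in the Čech complex
$$C^\bullet:\quad J\to\bigoplus_iJ_{y_i}\to\cdots\to J_{y_1\cdots y_\ell}$$
every $C^q$ with $q\ge1$ is $S$-flat. For these $q$, the module $H^s_{\mathfrak m}(C^q)=C^q\otimes_SH^s_{\mathfrak m}(S)$ vanishes unless $s=\ell$. So in the spectral sequence $H^s_{\mathfrak m}(C^q)\Rightarrow H^{s+q}_{(x,y)}(J)$, all nonzero terms with $q\ge1$ have total degree at least $\ell+1$. This gives a bigraded isomorphism
$$H^p_{(x,y)}(J)\cong H^p_{\mathfrak m}(J)=\bigoplus_mH^p_{\mathfrak m}(J_m)\qquad(p<\ell).$$

The derivations $\sum x_i\,\partial/\partial y_i$ and $\sum y_i\,\partial/\partial x_i$ preserve each $I_H$ and generate a copy of $\mathfrak{sl}_2$. They extend to localizations, so they act on $H^p_{(x,y)}(J)$. Each piece of fixed total degree is a finite-dimensional $\mathfrak{sl}_2$-module, in which bidegree $(d,m)$ has weight $d-m$. The two assertions follow from the symmetry and unimodality of weight multiplicities. ∎

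## 3. A degree bound for local cohomology

In this section $\mathcal A$ need not be essential.

### Partial fractions

For $\mathcal B\subseteq\mathcal A$ put $F(\mathcal B)=Q_{\mathcal B}^{-1}S$. Then $F(\mathcal B)\cap F(\mathcal C)=F(\mathcal B\cap\mathcal C)$.

For each $X\in L$ choose a complement of $X^\perp$ in $V^*$. Let $T_X\subseteq S$ be the polynomial ring in $\dim X$ variables that it generates. Let $G_X(\mathcal B)$ be the $K$-span of the fractions $1/Q_{\mathcal C}$ with $\mathcal C\subseteq\mathcal B$ and $\bigcap_{H\in\mathcal C}H=X$. This space is finite-dimensional and lives in degrees $\le-r(X)$.

The next lemma is a form of a known decomposition; compare [BV] and [Be].

**Lemma 3.** Multiplication $\bigoplus_{X\in L}T_X\otimes G_X(\mathcal B)\to F(\mathcal B)$ is bijective.

*Proof.* If $\mathcal C\subseteq\mathcal B$ has intersection $X$, then $S=T_X+\sum_{H\in\mathcal C}\alpha_HS$. So $F(\mathcal C)=T_X/Q_{\mathcal C}+\sum_{H\in\mathcal C}F(\mathcal C\setminus H)$. Surjectivity follows by induction on $|\mathcal C|$.

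For injectivity, number $\mathcal B$ as $1,\dots,b$. Call $\mathcal C$ *saturated* if it contains every $e$ with $\alpha_e\in\operatorname{span}\{\alpha_j:j\in\mathcal C,\ j>e\}$. If some $e\notin\mathcal C$ violates this, write $\alpha_e=\sum c_j\alpha_j$ with $j\in\mathcal C$, $j>e$ and $c_j\ne0$. Then
$$1/Q_{\mathcal C}=\sum_j c_j/Q_{(\mathcal C\cup e)\setminus j}.$$
Each new set has the same intersection as $\mathcal C$ and a smaller sum of indices. So the fractions of saturated sets span each $G_X(\mathcal B)$. The Hilbert series of the source is therefore coefficientwise at most
$$(1-t)^{-\ell}\sum_{\mathcal C\text{ saturated}}t^{-|\mathcal C|}(1-t)^{\operatorname{rank}\mathcal C}.$$

Build $\mathcal C$ by deciding on $e=b,b-1,\dots,1$ in turn. If $e$ is forced, it contributes the factor $t^{-1}$. Otherwise the two choices contribute $1+t^{-1}(1-t)=t^{-1}$. So the bound equals $t^{-b}(1-t)^{-\ell}$, which is the Hilbert series of $F(\mathcal B)$. ∎

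Fix a system $\mathbf W$, and put $\Omega(\mathcal B)=Q_{\mathcal B}^{-1}M(\mathcal B,\mathbf W)$. Then
$$\Omega(\mathcal A)=\{\omega\in F(\mathcal A)\otimes W:\ \phi(\omega)\in F(\mathcal A\setminus H)\text{ for all }H\text{ and all }\phi\in W_H^\perp\},$$
and $\Omega(\mathcal B)=\Omega(\mathcal A)\cap(F(\mathcal B)\otimes W)$. Define
$$U_Y=\{u\in G_Y(\mathcal A)\otimes W:\ \phi(u)\in G_Y(\mathcal A\setminus H)\text{ for all }H\text{ and all }\phi\in W_H^\perp\}.$$
The decompositions of Lemma 3 are compatible with inclusions of subarrangements. Also, $G_Y(\mathcal A_X)$ equals $G_Y(\mathcal A)$ if $Y\supseteq X$ and is zero otherwise. Therefore, as graded vector spaces,
$$\Omega(\mathcal A_X)=\bigoplus_{Y\supseteq X}T_Y\otimes U_Y\qquad(X\in L). \tag{2}$$

### The relation complex

Define a chain complex $\mathcal K(\mathbf W)$ with terms $\mathcal K_r=\bigoplus_{r(X)=r}\mathcal K_X$ as follows. Put $\mathcal K_V=W$ and $\mathcal K_H=W_H$. For $r(X)=r\ge2$ put
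$$\mathcal K_X=\ker\Big(\bigoplus_{Y\supset X,\ r(Y)=r-1}\mathcal K_Y\longrightarrow\mathcal K_{r-2}\Big). \tag{3}$$
The differential on each $\mathcal K_X$ is the inclusion into $\mathcal K_{r-1}$. Let $\mathcal K[X]$ be the subcomplex formed by the $\mathcal K_Y$ with $Y\supseteq X$. We call a complex *acyclic* if its homology vanishes in positive degrees.

The complex $\mathcal K(\mathbf S_1)$ is the complex of Brandt–Terao relation spaces. The arrangement is **$k$-formal** if $H_i(\mathcal K(\mathbf S_1))=0$ for $1\le i<k$; this form of the definition is due to Tohăneanu [To]. Thus 2-formal means formal, and "$k$-formal for all $k$" means that $\mathcal K(\mathbf S_1)$ is acyclic.

**Proposition 4.** For every system $\mathbf W$ and every $p$,
$$H^p_{\mathfrak m}(M(\mathbf W))_d=0\ \text{ for }d>n-\ell,\qquad H^p_{\mathfrak m}(M(\mathbf W))_{n-\ell}\cong H_{\ell-p}(\mathcal K(\mathbf W)).$$

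For $\mathbf W=\mathbf S_1$ this recovers the theorem of [BT] that free arrangements are $k$-formal. Related links between formality and local cohomology in order one appear in [DST].

*Proof.* Since $\Omega(\mathcal A)\cong M(\mathbf W)(n)$, we study $\Omega(\mathcal A)$ in degrees $\ge-\ell$. Filter it by the submodules $\sum_{r(X)\le r}\Omega(\mathcal A_X)$. By (2), the $r$-th quotient is the direct sum, over the flats with $r(X)=r$, of the $S$-modules
$$N_X=\Omega(\mathcal A_X)\Big/\sum_{Y\supsetneq X}\Omega(\mathcal A_Y).$$
Moreover $N_X\cong T_X\otimes U_X$ as a graded $T_X$-module.

Since $N_X$ is finite over $T_X$, its local cohomology can be computed over $T_X$. So $H^p_{\mathfrak m}(N_X)=0$ for $p\ne\ell-r$. As $U_X$ lives in degrees $\le -r$, the module $H^{\ell-r}_{\mathfrak m}(N_X)$ lives in degrees $\le-(\ell-r)-r=-\ell$. This proves the first assertion.

Put $\mathcal K'_X=H^{\ell-r(X)}_{\mathfrak m}(N_X)_{-\ell}$. The connecting maps make these spaces into a chain complex $\mathcal K'$. The spectral sequence of the filtration has no further differentials, so
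$$H_r(\mathcal K')\cong H^{\ell-r}_{\mathfrak m}(\Omega(\mathcal A))_{-\ell}.$$
By naturality, the terms with $Y\supseteq X$ form a subcomplex $\mathcal K'[X]$, which computes $H^\bullet_{\mathfrak m}(\Omega(\mathcal A_X))_{-\ell}$ in the same way. We identify $\mathcal K'$ with $\mathcal K(\mathbf W)$ by induction on rank.

* In rank 0, $\mathcal K'_V=H^\ell_{\mathfrak m}(S\otimes W)_{-\ell}=W$.
* In rank 1, write $W=W_H\oplus W'$. The module $\Omega(\{H\})=(\alpha_H^{-1}S\otimes W_H)\oplus(S\otimes W')$ is free. So the differential identifies $\mathcal K'_H$ with the kernel of $W\to H^\ell_{\mathfrak m}(\Omega(\{H\}))_{-\ell}=W'$, which is $W_H$.
* In rank $r\ge2$, the module $\Omega(\mathcal A_X)$ arises from a reflexive module over $\operatorname{Sym}(X^\perp)$ by adjoining $\ell-r$ variables. Its depth is thus at least $\ell-r+2$. Hence $H_r(\mathcal K'[X])=H_{r-1}(\mathcal K'[X])=0$, which is the recursion (3). ∎

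**Lemma 5.** If $\mathcal K(\mathbf S_1)[X]$ is acyclic for every $X\in L$, then $\mathcal K(\mathbf S_d)$ is acyclic for every $d\ge0$.

*Proof.* Consider representations of the poset $L$, that is, finite-dimensional spaces $E(X)$ with compatible maps $E(Y)\to E(X)$ for $Y\supseteq X$. These are modules over a finite-dimensional algebra, so they have minimal projective resolutions.

The indecomposable projectives are the $P_Y$, where $P_Y(X)=K$ if $Y\supseteq X$ and $P_Y(X)=0$ otherwise. We have $\operatorname{Hom}(P_X,P_Y)=P_Y(X)$. For the pointwise tensor product, $P_X\otimes P_Y=P_{X\cap Y}$.

Let $E_d(X)=\operatorname{Sym}^d(X^*)$. By hypothesis, $X\mapsto\mathcal K(\mathbf S_1)[X]$ is a projective resolution of $E_1$ whose $i$-th term involves only $P_Y$ with $r(Y)=i$. By the Künneth formula, its $d$-th tensor power is a projective resolution of $E_1^{\otimes d}$. Since $r(X\cap Y)\le r(X)+r(Y)$, the $i$-th term of this resolution involves only $P_Y$ with $r(Y)\le i$. In characteristic zero $E_d$ is a direct summand of $E_1^{\otimes d}$. So the minimal resolution of $E_d$ has the same property.

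By minimality, a summand $P_X$ of the $i$-th term, $i\ge1$, maps nontrivially to a summand $P_Y$ of the previous term with $Y\supsetneq X$. Inductively, $r(X)\ge i$. The $i$-th term is therefore $\bigoplus_{r(X)=i}P_X\otimes B_X$ for some vector spaces $B_X$.

Evaluating the resolution at $V$ gives $B_V=S_d$. Evaluating at $H$ gives $B_H=\alpha_HS_{d-1}$. Evaluating at a flat of rank at least 2 gives the recursion (3). So the value of the resolution at the smallest flat is $\mathcal K(\mathbf S_d)$, which is therefore acyclic. ∎

## 4. Proof of Theorem A

**Part 1.** Let $p<\ell$ and $m>n-\ell$. Propositions 2 and 4 give $h^p(d,m)=h^p(m,d)=0$ for every $d$. By (1), $\mathcal A$ is $m$-free.

For $m=n-\ell$, the same propositions give $h^p(d,n-\ell)=0$ for $d<0$, and
$$h^p(d,n-\ell)=h^p(n-\ell,d)=\dim H_{\ell-p}(\mathcal K(\mathbf S_d))\qquad(d\ge0).$$
So $\mathcal A$ is $(n-\ell)$-free if and only if every $\mathcal K(\mathbf S_d)$ is acyclic.

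For $X\ne O$ the arrangement $\mathcal A_X$ is free, so $\mathcal K(\mathbf S_1)[X]$ is acyclic by Proposition 4 applied to $\mathcal A_X$. By Lemma 5, all the $\mathcal K(\mathbf S_d)$ are then acyclic if and only if $\mathcal K(\mathbf S_1)$ is.

**Part 3.** Necessity is clear. For sufficiency we show by induction on $r(X)$ that $\bar{\mathcal A}_X$ is ∞-free for $X\ne O$. The case $X=V$ is trivial. Otherwise $\bar{\mathcal A}_X$ is essential, and it is locally ∞-free by induction. By Part 1 it is $j$-free for $j>n_X-r(X)$. The hypothesis covers the remaining positive orders.

**Part 2.** Suppose $\mathcal A$ is $m$-free with $m\ge n-\ell$, and let $X\ne O$. By (F2) and (F3), $\bar{\mathcal A}_X$ is $j$-free for all $j\le m$. Since $\mathcal A$ is essential, $n-n_X\ge\ell-r(X)$, so $n_X-r(X)\le m$. By Part 3, $\mathcal A$ is locally ∞-free.

**Part 4.** Apply (2) to $\mathbf W=\mathbf S_m^*$. By (F2), $\Omega(\mathcal A_X)$ has Hilbert series $t^{-n_X}e_m(\mathcal A_X)/(1-t)^\ell$. Since $T_O=K$, Möbius inversion gives
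$$\sum_{X\in L}\mu(X,O)\,t^{n-n_X}e_m(\mathcal A_X)=t^n(1-t)^\ell\operatorname{Hilb}(U_O).$$
It remains to show that $\operatorname{Hilb}(U_O)=\delta_{m,n-\ell}\,t^{-\ell}$.

An element $u\in U_O$ is a linear map $S_m\to G_O(\mathcal A)$ with $u(\alpha_HS_{m-1})\subseteq G_O(\mathcal A\setminus H)$ for all $H$. If $f\in S_m$ is divisible by $Q/Q_{\mathcal B}$, then
$$u(f)\in G_O(\mathcal A)\cap F(\mathcal B)=G_O(\mathcal B). \tag{4}$$
Let $\pi:S_m\to G_O(\mathcal A)_{m-n}$ send $f$ to the $O$-component of $f/Q$ in Lemma 3. This map is onto. Its kernel is spanned by multiples of the polynomials $Q/Q_{\mathcal A_X}$ with $X\ne O$. For such $X$ we have $G_O(\mathcal A_X)=0$, so (4) shows that $u=\bar u\circ\pi$ for some linear map $\bar u$.

If $m>n-\ell$, the target of $\pi$ is zero, so $U_O=0$.

If $m=n-\ell$, then $\pi$ is itself a nonzero element of $U_O$ of degree $-\ell$. Its target is spanned by the fractions $1/Q_{\mathcal B}$, where $\mathcal B$ runs over the bases of the matroid of $\mathcal A$. By (4), each of these is an eigenvector of $\bar u$.

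Suppose that two bases $\mathcal B,\mathcal B'$ differ by one exchange, and let $\mathcal C$ be the unique circuit in their union. The eigenvectors $\alpha_H/Q_{\mathcal B\cup\mathcal B'}$, for $H\in\mathcal C$, form a minimal dependent set. So they have a common eigenvalue. They include $1/Q_{\mathcal B}$ and $1/Q_{\mathcal B'}$. Any two bases are connected by exchanges, so $\bar u$ is a scalar and $U_O=K\pi$. ∎

For example, for $A_3$ with $m=3$ the formula gives $5t^3+4t^4+t^5$. For $B_3$ with $m=6$ it gives $3t^5+8t^6+10t^7+7t^8$. Both agree with the exponents found by determinant calculations in [N2].

## 5. Proofs of Theorems B and C

**Proof of Theorem B.** Let $c\in K^{\mathcal A}$ be orthogonal to all three-term relations among the $\alpha_H$. We must show that it is orthogonal to every relation. The assumption implies that, for each flat $X$ with $r(X)\le2$, there is $v_X\in V$ with $\alpha_H(v_X)=c_H$ for all $H\in\mathcal A_X$.

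Consider the map
$$\rho:\operatorname{Hom}_K(S_m,S)\to\bigoplus_H\operatorname{Hom}_K(S_{m-1},S/\alpha_HS),\qquad\rho(\theta)_H(f)=\theta(\alpha_Hf).$$
Its kernel $D^{(m)}(\mathcal A)$ is free, and its target has projective dimension 1. So its cokernel $C$ has projective dimension at most 2. By the Auslander–Buchsbaum formula, all associated primes of $C$ have height at most 2.

Define an element $\gamma$ of the target by $\gamma_H(f)=c_Hf$. Let $\mathfrak p$ be a prime of height at most 2. Then $\{H:\alpha_H\in\mathfrak p\}=\mathcal A_X$ for a flat with $r(X)\le2$. For $H\in\mathcal A_X$,
$$\partial_{v_X}(\alpha_Hf)\equiv c_Hf\pmod{\alpha_H}.$$
The summands with $H\notin\mathcal A_X$ vanish after localizing at $\mathfrak p$. So $\gamma$ vanishes in $C_{\mathfrak p}$ for every such $\mathfrak p$, and hence in $C$. Taking a homogeneous component, we get $\gamma=\rho(\eta)$ for a linear map $\eta:S_m\to S_{m-1}$.

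For every $\mathcal B\subseteq\mathcal A$ with $|\mathcal B|=m$ we have
$$\eta(Q_{\mathcal B})=\sum_{H\in\mathcal B}c_H\,Q_{\mathcal B}/\alpha_H. \tag{5}$$
Indeed, the difference of the two sides has degree $m-1$ and is divisible by all $m$ forms $\alpha_H$, $H\in\mathcal B$.

Now let $\sum_{H\in\mathcal C}r_H\alpha_H=0$ with $|\mathcal C|\le\ell+1$. Such relations span all relations. Since $m\le n-\ell$, we can choose $\mathcal B\subseteq\mathcal A\setminus\mathcal C$ with $|\mathcal B|=m-1$. Applying (5) to the sets $\mathcal B\cup H$ gives
$$0=\eta\Big(\sum_{H\in\mathcal C}r_H\alpha_HQ_{\mathcal B}\Big)=\Big(\sum_{H\in\mathcal C}r_Hc_H\Big)Q_{\mathcal B}.$$
So $c$ is orthogonal to this relation. ∎

**Proof of Theorem C.** Arrangements in dimension at most 2 are ∞-free, so $\mathcal A$ is locally ∞-free. By (3), $H_2$ and $H_3$ of $\mathcal K(\mathbf S_1)$ vanish. So $\mathcal A$ is $k$-formal for all $k$ if and only if it is formal. Parts 1 and 2 now follow from Theorems A and B.

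For Part 3, split off the Euler derivation: $D^{(1)}(\mathcal A)=S\theta_E\oplus D_0$. The sheaf $\mathcal E$ associated with $D_0$ is a rank two vector bundle on $\mathbb P^2$ with $c_1=1-n$. Thus $\mathcal E^*\cong\mathcal E(n-1)$. Lemma 1 and Serre duality give
$$h^2(d,1)=\dim H^1(\mathcal E^*(d-n))=\dim H^1(\mathcal E^*(-d-2))=h^2(n-2-d,1).$$
If $\mathcal A$ is not free, it follows that $h^2(d,1)\ne0$ for some integer $d\ge(n-2)/2$. Then $d\ge\lfloor(n-1)/2\rfloor$. By Proposition 2, $h^2(d+1-m,m)\ne0$ for $1\le m\le d$. So $\mathcal A$ is not $m$-free for these $m$.

For the last assertion we use Yuzvinsky's example [Yu]. Let $\alpha_1,\dots,\alpha_9$ be
$$x,\ \ y,\ \ z,\ \ x+y+z,\ \ 2x+y+z,\ \ 2x+3y+z,\ \ 2x+3y+4z,\ \ px+rz,\ \ px+qy+rz,$$
with $(p,q,r)=(3,4,5)$ or $(1,2,3)$. In both cases the dependent triples are exactly $145$, $256$, $367$, $138$, $289$ and $479$. So the two lattices are isomorphic. The corresponding relations are
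$$e_5-e_4-e_1,\qquad e_6-e_5-2e_2,\qquad e_7-e_6-3e_3,$$
$$pe_1+re_3-e_8,\qquad e_8+qe_2-e_9,\qquad e_9-e_7\mp e_4,$$
with the upper sign in the first case.

Coordinates 5 to 9 show that any linear dependence among these six vectors has all coefficients equal. Their sum is nonzero in the first case and zero in the second. The full relation space has dimension 6, so only the first arrangement is formal. By Parts 1 and 2, only the first is 6-free. ∎

## 6. Proof of Theorem D

Let $\Phi$ be a reduced crystallographic root system contained in a Euclidean lattice $\Lambda$, and let $V^*=K\otimes\Lambda$. By (F3) and the two-dimensional case, we may assume that $\Phi$ has no component of type $G_2$. In the group ring $S[\Lambda]$ consider the ideal
$$\hat J=\bigcap_{\alpha\in\Phi}(\alpha,\ 1-e^\alpha).$$
An element $\sum c_\nu e^\nu$ lies in $\hat J$ if and only if, for every root $\alpha$, the sum of the $c_\nu$ over each coset of $\mathbb Z\alpha$ is divisible by $\alpha$.

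Kivinen [Ki, Theorem 1.1] proved that ideals of this form are $S$-free, using affine Springer fibers. We prove this directly, in the style of the Morse-theoretic arguments of Guillemin and Zara [GZ].

For finite $P\subseteq\Lambda$, let $\hat J_P$ consist of the elements of $\hat J$ supported on $P$. It has the form $M(\mathbf W)$ with $W=K^P$, so it is reflexive.

Choose $\epsilon\in\Lambda\otimes\mathbb R$ such that $f(\lambda)=|\lambda+\epsilon|^2$ is injective on $\Lambda$. Fix $\lambda\in\Lambda$, and put $v=\lambda+\epsilon$ and $P=\{\nu:f(\nu)\le f(\lambda)\}$. No root is orthogonal to $v$, because $f(\lambda+\alpha)\ne f(\lambda-\alpha)$. Let $\Phi^+=\{\alpha:(v,\alpha)>0\}$, and put
$$\Delta(\lambda)=\{\alpha:f(\lambda-\alpha)<f(\lambda)\}=\{\alpha:(v,\alpha^\vee)>1\},\qquad q=\prod_{\alpha\in\Phi^+\setminus\Delta(\lambda)}\alpha .$$

**Claim.** Taking the coefficient of $e^\lambda$ gives an exact sequence
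$$0\to\hat J_{P\setminus\lambda}\to\hat J_P\to qS\to0 .$$

We argue by induction on $|P|$, so we may assume that $\hat J_{P\setminus\lambda}$ is free. Let $\mathfrak a$ be the ideal of coefficients of $e^\lambda$. If $\alpha\in\Phi^+\setminus\Delta(\lambda)$, convexity of $f$ shows that $\lambda$ is the only point of $P$ in $\lambda+\mathbb Z\alpha$. So $\mathfrak a\subseteq qS$.

*Step 1: equality at primes $\mathfrak p$ of height at most 2.* The set $\Psi=\Phi\cap\mathfrak p$ is a root system of rank at most 2. Put $\Psi^+=\Psi\cap\Phi^+$, $\Delta=\Psi\cap\Delta(\lambda)$ and $z^\nu=e^{-\nu}$.

We find $g\in\bigcap_{\alpha\in\Psi}(\alpha,1-z^\alpha)$ with constant term $\prod_{\alpha\in\Psi^+\setminus\Delta}\alpha$, such that $e^\lambda g$ is supported on $P$. Multiplying $e^\lambda g$ by the positive roots outside $\Psi$, which are units at $\mathfrak p$, then shows that $\mathfrak a_{\mathfrak p}=qS_{\mathfrak p}$.

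If $|\Delta|\le1$ or $\Delta=\Psi^+$, take
$$g=\prod_{\alpha\in\Delta}(1-z^\alpha)\prod_{\alpha\in\Psi^+\setminus\Delta}\alpha .$$
The support condition is clear if $|\Delta|\le 1$. If $\Delta=\Psi^+$, let $\varrho$ be the half-sum of $\Psi^+$. By the Weyl denominator formula for $\Psi$, the support of $e^\lambda g$ consists of the points $\lambda-\varrho+w\varrho$. Since $v-\varrho$ is dominant for $\Psi$, we have $|v-\varrho+w\varrho|\le|v|$, so these points lie in $P$.

The remaining cases have $\Psi^+=\{a,b,a+b\}$ of type $A_2$, or $\Psi^+=\{a,b,a+b,a-b\}$ of type $B_2$ with $a,b$ short. In type $A_2$ the value $(v,\alpha^\vee)$ is largest for $\alpha=a+b$. In type $B_2$ its values are $s,\ s',\ (s+s')/2,\ (s-s')/2$ with $s>s'>0$. So, up to exchanging $a$ and $b$ in type $A_2$, the following list is complete.

| Type | $\Delta$ | $g$ |
|---|---|---|
| $A_2$ | $a,\ a+b$ | $(a+b)(1-z^a)-a(1-z^{a+b})$ |
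| $B_2$ | $a,\ a+b$ | $(a-b)\big[(a+b)(1-z^a)-a(1-z^{a+b})\big]$ |
| $B_2$ | $a,\ a+b,\ b$ | $(a-b)(1-z^{a+b})+(a+b)(z^a-z^b)$ |
| $B_2$ | $a,\ a+b,\ a-b$ | $b(1-z^{2a})+a(z^{a+b}-z^{a-b})$ |

Each $g$ has the required constant term, and vanishes on setting $\alpha=0$ and $z^\alpha=1$ for any $\alpha\in\Psi^+$. All nonzero exponents of $z$ lie in $\Delta$, except $2a$ in the last row. There $s>2$, so $\lambda-2a\in P$.

*Step 2: equality everywhere.* Suppose $qS/\mathfrak a\neq0$, and localize at one of its associated primes. By Step 1 this prime has height at least 3. There $\hat J_{P\setminus\lambda}$ has depth at least 3, and the reflexive module $\hat J_P$ has depth at least 2. By the depth lemma, $\mathfrak a$ has depth at least 2, so $qS/\mathfrak a$ has depth at least 1. This contradiction proves the Claim.

The sequences of the Claim split, so $\hat J$ is free over $S$.

*Passage to $J$.* The map $S[\Lambda]\to S[[y]]$ given by $e^\nu\mapsto\exp\nu(y)$ is the completion at the augmentation ideal, so it is flat. Flat extension commutes with finite intersections of ideals, and $1-\exp\alpha(y)$ is a unit multiple of $\alpha(y)$. Hence
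$$\hat J\otimes_{S[\Lambda]}S[[y]]=\bigcap_HI_HS[[y]]=\prod_{m\ge0}J_m .$$
This module is $S$-flat, because $\hat J$ is $S$-flat and $S[[y]]$ is $S[\Lambda]$-flat. Its direct summand $J_m$ is flat, graded and finitely generated, hence free. By (1), the Weyl arrangement is $m$-free for every $m$.

*The braid arrangement.* Take $\Lambda=\mathbb Z^\ell$ and a generic $\epsilon$ with $0<\epsilon_1<\dots<\epsilon_\ell<1$. Let $P_m=\{a\in\mathbb N^\ell:|a|=m\}$. The substitution $y^a\mapsto e^a$ identifies $J_m$ with $\hat J_{P_m}$.

For $\lambda\in P_m$, the proof of the Claim also works with $P\cap P_m$ in place of $P$. We need only check that the elements $e^\lambda g$ have support in $\mathbb N^\ell$. The condition $x_i-x_j\in\Delta(\lambda)$ forces $\lambda_i>\lambda_j\geq 0$. This settles every case except $\Delta=\Psi^+$ of type $A_2$. In that case $\lambda_i>\lambda_j>\lambda_k\ge0$ for the three indices involved, and $\varrho-w\varrho\le(2,1,0)$ in these coordinates.

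So $J_m$ has a basis in degrees $n-|\Delta(a)|$, for $a\in P_m$. By Lemma 1 the $m$-exponents are the numbers $|\Delta(a)|$. A pair $i<j$ contributes a root to $\Delta(a)$ exactly when $a_i-a_j\ge2$ or $a_j-a_i\ge1$. This is the stated formula. ∎
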